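# Braid varieties of types A, B and C are Louise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muller and Speyer proved that the cluster algebras of Postnikov diagrams have the Louise property. We prove it for all braid varieties of types A, B and C. This proves, in these types, the conjecture of Lam and Speyer that open Richardson varieties are Louise. The main step shows that the neighbours of a suitable sink can be frozen one at a time without leaving the class of exchange matrices of braid varieties, provided the rank of the group may grow.

## 1. Introduction

A skew-symmetrizable matrix $B=(b_{cd})$ has a directed graph, with an arrow $c\to d$ when $b_{cd}>0$. Write $B\setminus S$ for the result of deleting the rows and columns in $S$. This corresponds to freezing $S$.

**Definition** [MS]. The *Louise* matrices form the smallest class that contains the zero matrices, is closed under mutation, and satisfies the following rule. If an arrow $c\to d$ lies on no bi-infinite directed path, and $B\setminus\{c\}$, $B\setminus\{d\}$ and $B\setminus\{c,d\}$ are Louise, then $B$ is Louise.

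A cluster algebra is Louise if the mutable part of its exchange matrix is. The definition was stated for quivers, and we use it verbatim for skew-symmetrizable matrices. Louise cluster algebras are locally acyclic. Their spectra have recursive Mayer–Vietoris decompositions in which all the terms are cluster varieties.

### Previous results

* Muller and Speyer [MS, Theorem 3.3] proved that the quiver of every Postnikov diagram is Louise. Galashin and Lam [GL] extended the method to leaf-recurrent plabic graphs, which include plabic fences. Both arguments repeatedly find a vertex with at most one neighbour.
* Lam and Speyer [LS, Conjecture 1.1] conjectured that every open Richardson variety is a Louise cluster variety of full rank.
* Galashin, Lam, Sherman-Bennett and Speyer [GLSS, GLS], and independently Casals, Gorsky, Gorsky, Le, Shen and Simental [CGGLSS], constructed locally acyclic cluster structures of full rank on braid varieties of all finite types. These include open Richardson varieties. The two constructions agree [CGGSSS].

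The papers [GLSS, GLS] prove a variant of the Lam–Speyer conjecture, with the Louise property replaced by *sink-recurrence*. This is also the property used in the recent work [H, HS]. For a sink $z$ with neighbour set $N$, sink-recurrence controls $B\setminus\{z\}$ and $B\setminus(\{z\}\cup N)$. It says nothing about freezing only part of $N$, which the Louise recursion at $z$ requires when $|N|\ge2$. To my knowledge, the conjecture as stated has remained open even in type A.

### New results

**Theorem 1.** *The cluster algebra of every braid variety of type A, B or C is Louise. In particular, the Lam–Speyer conjecture holds for all open Richardson varieties of these types.*

Postnikov quivers are the quivers of certain type A open Richardson varieties [GLSS, §2], so Theorem 1 contains the theorem of Muller and Speyer. Section 8 gives a small case that their method cannot reach. We do not treat type D or the exceptional types.

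The main new ingredient is the following statement. Its cases $j=0$ and $j=r$ give the known sink-recurrence.

**Theorem 2.** *Fix type A or type C. Let $\mathcal B$ consist of the mutable exchange matrices of the seeds that [GLS] attaches to positive braid words of this type, in all ranks, together with their negatives. Let $B\in\mathcal B$ be nonempty. Then $B$ or $-B$ is mutation equivalent to a matrix $M$ with a sink $z$ whose neighbours can be ordered $c_1,\dots,c_r$ so that*
$$M\setminus\{z,c_1,\dots,c_j\}\in\mathcal B\qquad\text{for every }0\le j\le r.$$

We view a braid word as a sorting network and thread an extra "ghost" entry through it. A neighbour of $z$ stays mutable or becomes frozen according to the side on which the ghost passes it. A last-passage argument shows that the ghost has enough possible routes.

The arcs of §3 are a form of the monotone multicurves of [GLSS], and the reduction in §4 follows the strategy of [GLSS, GLS]. Ghost insertion is related to the interval pattern embeddings of Woo and Yong [WY].

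## 2. Sorting networks and quoted results

A *row* is a sequence $u=(u(1),\dots,u(n))$ of distinct real numbers. Put $u[p]=\{u(1),\dots,u(p)\}$. For $0\le p\le n$, *gap* $p$ is the place after the first $p$ entries. The *comparator* at gap $p$, where $0<p<n$, puts the two adjacent entries in increasing order.

* In **type A**, a *letter* is a set $\{p\}$.
* In **type C**, we have $n=2h$, rows satisfy $u(n+1-k)=-u(k)$, and a *letter* is a set $\{p,n-p\}$.

A letter acts by its comparators. Two gaps of one letter are never adjacent.

A *network* $(u,\beta)$ is a row $u$ together with a word $\beta=\beta_1\cdots\beta_m$ that sorts it. Let $u_t$ be the row after $t$ letters, so that $u_m$ is increasing. A time $t$, and each of its comparators, is *solid* if $u_t=u_{t-1}$ and *hollow* otherwise.

Let $e=(c,p)$ be a solid comparator, at time $c$ and gap $p\in\beta_c$. Let $v^e_c$ be $u_c$ with the two entries at gap $p$ exchanged. For $t>c$, obtain $v^e_t$ by applying $\beta_t$ to $v^e_{t-1}$. In type C these perturbed rows need not be symmetric.

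Take orthonormal vectors $\varepsilon_x$ indexed by the entries $x$. Put $D^e_t=0$ for $t<c$, and
$$D^e_t=\sum_{r:\;v^e_t[r]\ne u_t[r]}\bigl(\varepsilon_{u_t(r)}-\varepsilon_{u_t(r+1)}\bigr)\qquad(t\ge c).$$
Set $D^c_t=\sum_{p\in\beta_c}D_t^{(c,p)}$. A solid time $c$ is *mutable* if $D^c_m=0$. Equivalently, $D^{(c,p)}_m=0$ for every $p\in\beta_c$.

The matrix $B(u,\beta)$ is indexed by the mutable times and has entries
$$b_{cd}=\frac1{2|\beta_d|}\sum_{t\text{ solid}}\Bigl(\langle D^c_{t-1},D^d_t\rangle-\langle D^c_t,D^d_{t-1}\rangle\Bigr).\tag{1}$$

We use three known facts.

**Fact A** [GLS, §§2 and 5]. *The class $\mathcal B$ consists of the matrices $\pm B(u,\beta)$ of networks of the given type. A solid time $c$ is mutable exactly when $\beta_{c+1}\cdots\beta_m$ sorts the row obtained from $u_c$ by exchanging the entries at all gaps of $\beta_c$.*

Here is the dictionary with [GLS]. Their words are read from right to left, starting from the decreasing row. Any other starting row is reached by a hollow prefix, which does not affect (1). The sequence $(u_t)$ is their positive distinguished subexpression.

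In type A, the $(v^e_t)$ are their almost positive sequences. The grid minor at time $t$ and gap $r$ vanishes on the Deodhar hypersurface of $e$ exactly when $v^e_t[r]\ne u_t[r]$. The order of vanishing is then one, because the minor has degree at most one in each Bott–Samelson coordinate.

The type C seed is the folding of the type A seed, so its orders of vanishing are sums over the comparators of a letter. Thus, in both types, $D^c_t$ records the order along the $c$-th hypersurface of their torus-valued function $h^-$ at time $t$. Formula (1) is the expansion of their 2-form in the cluster variables.

**Fact B** [GLS, §§4 and 6]. *If $(u,\beta)$ is a network, then so is $(u^{-1},\beta^{\rm rev})$. Their matrices are mutation equivalent, up to relabelling and a global sign.*

Here a row is identified with the permutation having the same relative order. This fact comes from two of their double braid moves: changing the sign of the first letter, and commuting letters of opposite signs. These moves turn the letters of $\beta$ into negative letters in reverse order, and negative letters act on the inverse permutation.

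**Fact C** [CGGLSS, Proposition 6.14; CGGSSS]. *For a fixed braid word, the mutation classes in types B and C are related by $B\mapsto-B^{\mathsf T}$.*

The rest of the argument is elementary.

## 3. Arcs

Fix a solid comparator $e=(c,p)$. From time $c$ onwards, we give each entry a label $\ell\in\{+1,0,-1\}$ and keep a set of pairs of entries, called *arcs*.

At time $c$, the entries $u_c(p)$ and $u_c(p+1)$ have label $0$ and form the only arc. Entries to their left have label $+1$, and entries to their right have label $-1$.

Labels and arcs travel with the entries. The *span* of an arc $(x,y)$ is the block of the current row from its *start* $x$ to its *end* $y$. The arc *covers* the gaps inside this block. Labels and arcs change only by the following rule.

> **Cut.** Suppose a later solid comparator acts at a gap covered by $(x,y)$, on entries $a<b$ with $\ell(a)\ge0\ge\ell(b)$. Replace $(x,y)$ by $(x,a)$ and $(b,y)$, discarding a pair whose entries coincide. Give $a$ and $b$ label $0$.

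A cut uncovers its own gap and no other. The two comparators of a letter may be processed in either order.

**Lemma 3.** *For $t\ge c$, gap $r$ is covered at time $t$ if and only if $v^e_t[r]\ne u_t[r]$. Consequently*
$$D^e_t=\sum_{\text{arcs }(x,y)\text{ at time }t}(\varepsilon_x-\varepsilon_y).$$

*Proof.* We process one comparator at a time and omit $t$. We first prove an invariant.

$(*)$ *If $a$ precedes $b$ and $a>b$, then $\ell(a)\ge\ell(b)$, and these labels are not both zero.*

This holds at time $c$, and comparators create no inversions. Consider a cut at adjacent entries $a<b$. An earlier entry inverted with $a$ or $b$ is inverted with $a$, so it has label $+1$. A later entry inverted with $a$ or $b$ is inverted with $b$, so it has label $-1$. Hence the cut preserves $(*)$.

In particular, the entries labelled $0$ form an increasing subsequence and never pass each other. Arcs join consecutive members of this subsequence and have disjoint spans.

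For a covered gap $r$, define two entries of the corresponding span:

* $X_r$ is the largest entry to the left of $r$ with label $\le0$.
* $Y_r$ is the smallest entry to the right of $r$ with label $\ge0$.

By $(*)$ we have $X_r<Y_r$. Define a sequence $v$ by
$$v(k)=\begin{cases}\max(u(k),Y_k)&\text{if $u(k)$ is a start, or has label $+1$ and lies in a span},\\ \min(u(k),X_{k-1})&\text{if $u(k)$ is an end, or has label $-1$ and lies in a span},\\ u(k)&\text{otherwise.}\end{cases}$$
Induction on $r$ gives
$$v[r]=\begin{cases}(u[r]\setminus\{X_r\})\cup\{Y_r\}&\text{if $r$ is covered},\\ u[r]&\text{otherwise.}\end{cases}\tag{2}$$
It therefore suffices to prove that $v=v^e$. This holds at time $c$. Now let a comparator act on $u$ at gap $r$. We check that $v$ changes by the same comparator.

*The sets $v[r']$ with $r'\ne r$ do not change.* This is clear if there is neither a swap nor a cut, and for a swap that involves no endpoint of an arc.

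By $(*)$, a swap at a start $x$ either brings in an entry labelled $+1$, or removes an entry labelled $-1$ and smaller than $x$. Neither changes $X_{r'}$ or $Y_{r'}$. A swap at an end is symmetric.

For a cut at $a<b$, $(*)$ gives $X_r\le a<b\le Y_r$. So shortening the span again changes no $X_{r'}$ or $Y_{r'}$.

*The new $v$ is increasing at $r$.* Let $a<b$ be the entries of the new $u$ at $r$. If $r$ is uncovered, then $v(r)\le a<b\le v(r+1)$.

Suppose $r$ is covered. We cannot have $\ell(a)\ge0\ge\ell(b)$: a solid comparator would have made a cut, and before a hollow comparator $(*)$ would have failed. Three cases remain.

* If $\ell(a)=-1$ and $\ell(b)=+1$, then $v(r)\le a<b\le v(r+1)$.
* If $\ell(a)\ge0$ and $\ell(b)=+1$, then
$$v(r)=\max(a,\min(b,Y_{r+1}))\le\max(b,Y_{r+1})=v(r+1).$$
* The case $\ell(a)=-1$, $\ell(b)\le0$ is symmetric.

Thus $v=v^e$ at all times, and (2) proves the lemma. ∎

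In type C the construction is symmetric. The mirror comparator $\bar e=(c,n-p)$ has an arc $(-y,-x)$ for each arc $(x,y)$ of $e$. Its label on $-x$ is the negative of the label of $e$ on $x$.

## 4. Producing a sink

**Lemma 4.** *Up to sign and mutation, every nonempty $B(u,\beta)$ has the form $B(w,\gamma ss)$, where $(w,\gamma)$ is a network and $s$ is a letter.*

*Proof.* Delete the letters before the first mutable time, and start from the row reached there. This does not change the matrix. So we may assume that $\beta=s\beta'$ and that time $1$ is mutable.

Let $u'$ be $u$ with the entries at all gaps of $s$ exchanged. By Fact A, $(u',\beta')$ is a network. Moreover $B(u,s\beta')=B(u',ss\beta')$, since the added letter is hollow. Apply Fact B, and take $w=(u')^{-1}$ and $\gamma=(\beta')^{\rm rev}$. ∎

Until the end of §6, fix $M=B(w,\gamma ss)$. Let $m$ be the length of $\gamma$, and let $u_t$ denote the rows of this network. The row $u_m$ is already increasing. Put
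$$i=\max s,\qquad x=u_m(i),\qquad y=u_m(i+1),\qquad \rho=\sum_{p\in s}(\varepsilon_{u_m(p)}-\varepsilon_{u_m(p+1)}).$$

Define two sets of solid times $c\le m$:

* $c\in Z$ if the comparators of $c$ have no arcs at time $m$.
* $c\in N$ if they have some arcs at time $m$, and all the covered gaps belong to $s$.

For $c\in N$, each of these arcs is $(x,y)$ or, in type C, $(-y,-x)$. For $c\in Z\cup N$, symmetry gives $D^c_m=a_c\rho$, where $a_c$ is the number of comparators of $c$ having the arc $(x,y)$. Thus $a_c=0$ on $Z$ and $a_c>0$ on $N$.

The letter at time $m+1$ removes all these arcs. A covered gap outside $s$ stays covered. So the mutable times of $M$ are $Z\cup N\cup\{z\}$, where $z=m+1$.

Formula (1) gives $b_{cz}=a_c$. Hence **$z$ is a sink with neighbour set $N$**. For $c,d\in Z\cup N$, only times $t\le m$ contribute to $b_{cd}$.

For $c\in N$, let $p(c)$ be the largest $p\in\gamma_c$ such that $(c,p)$ has the arc $(x,y)$ at time $m$.

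## 5. Inserting a ghost

Choose $g$ with $x<g<y$. In type C we have $i\ge h$, and we also require $g>0$.

A *route* is a sequence of gaps $q_1,\dots,q_{m+1}$, with $q_{m+1}=i$, that satisfies the following conditions.

* **(R1)** If $q_{t+1}\notin\gamma_t$, then $q_t=q_{t+1}$.
* **(R2)** If $q_{t+1}=r\in\gamma_t$, then either $q_t=r-1$ and $u_t(r)<g$, or $q_t=r+1$ and $u_t(r+1)>g$.
* **(R3)** In type C, there are no $t<t'$ with $q_t>h>q_{t'}$.

Think of a new entry $g$ that sits in gap $q_t$ while $\gamma_t$ acts. It is never in the way, since $q_t\notin\gamma_t$. Afterwards it either stays or moves to gap $q_{t+1}$, by passing a smaller entry rightwards or a larger entry leftwards.

Routes exist, because they can be built backwards. In (R2) at least one option is available, since $u_t(r)<u_t(r+1)$. In type C, when $r=h$ the option $q_t=h-1$ is available, since $u_t(h)<0$. Always taking it ensures (R3).

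For a route $q$, put
$$K(q)=\{c\in N: q_c>p(c)\}.$$

**Proposition 5.** *The restriction of $M$ to $Z\cup K(q)$ is the matrix of a network of the same type.*

*Proof.* **The new network.** In type A, insert $g$ into gap $q_1$ of $w$. For $t=1,\dots,m$, compare the same entries that $\gamma_t$ compares. Then, if $q_{t+1}\ne q_t$, move $g$ by one further comparator. This comparator is hollow by (R2).

In type C, also insert $-g$ into gap $n-q_1$, and move it symmetrically. When both ghosts occupy gap $h$, their order needs attention. If they start there, order them $(g,-g)$. When $g$ must leave to the right, or the route ends at $h$, first swap the ghosts if their order is $(g,-g)$. This is a hollow central letter. When $g$ must leave to the left, (R3) guarantees that their order is still $(g,-g)$. All other moves of the ghosts are pairs of disjoint mirror swaps, so they are hollow letters of type C.

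The resulting word sorts the enlarged row. Append two more letters, both solid:

* In type A, compare $(x,g)$ and then $(g,y)$.
* In type C with $i>h$, do the same, together with the mirror comparisons.
* In type C with $i=h$, the central entries are $x,-g,g,y$. Compare $(-g,g)$, and then compare both $(x,-g)$ and $(g,y)$.

**Before the appended letters.** The solid times correspond to those of $\gamma$. They compare the same entries and have the same numbers of comparators. The old entries also have the same relative order at corresponding times.

So the cut rule produces the same arcs, and the same labels on old entries, as in $(w,\gamma)$. By Lemma 3, the vectors $D^c_t$ are unchanged. For a solid comparator $(c,p)$, the label of $g$ remains as it was at time $c$. It is $-1$ if $q_c>p$, and $+1$ if $q_c<p$.

**The mutable times.** The appended times are not mutable, since their arcs are never cut. Times in $Z$ are mutable. An old solid time outside $Z\cup N$ has a covered gap at which neither appended letter acts, so it is not mutable.

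Let $c\in N$, and suppose that $e=(c,p)$ has the arc $(x,y)$.

In type A, and in type C with $i>h$, the first appended letter cuts this arc exactly when $g$ has label $-1$. If it does, the second letter removes the remaining arc $(g,y)$. If it does not, the gap between $x$ and $g$ stays covered. In type C, an arc $(-y,-x)$ disappears exactly when the arc $(x,y)$ of the mirror comparator does.

In type C with $i=h$, the first appended letter cuts $(x,y)$ exactly when $-g$ has label $+1$ and $g$ has label $-1$. Equivalently, $g$ has label $-1$ for both $e$ and $\bar e$; both of these comparators have the arc $(x,y)$. If the cut occurs, the second letter removes both pieces. Otherwise the central gap stays covered.

In every case, $c$ is mutable exactly when $q_c>p$ for all comparators $(c,p)$ having the arc $(x,y)$. This says that $c\in K(q)$.

**The entries.** For $c\in Z\cup K(q)$, the values of $D^c$ before, between and after the appended letters are
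$$a_c\rho,\qquad a_c\rho',\qquad 0,$$
where $\rho'$ does not depend on $c$. So the appended letters contribute zero to (1). All the other contributions agree with those in $M$. ∎

## 6. There are enough routes

**Lemma 6.** *For each $c\in N$, there are routes $q^-$ and $q^+$ that agree at all times after $c$ and satisfy $q_c^\pm=p(c)\pm1$.*

*Proof.* Put $p=p(c)$ and $v_t=v_t^{(c,p)}$.

**Step 1: a path from $p$ to $i$.** We use the standard max-plus description of sorting. For a row $u$, let
$$H_u(r)=\sum_{k\le r}\operatorname{sgn}(u(k)-g).$$
A comparator at $r$ changes only $H_u(r)$, replacing it by
$$\max\bigl(H_u(r-1),H_u(r+1)\bigr)-1.\tag{3}$$

Put $\delta_t=H_{v_t}-H_{u_t}$ for $t\ge c$. The function $\delta_c$ vanishes away from $p$ and takes values in $\{0,2\}$. By (3) and parity, every $\delta_t$ takes values in $\{0,2\}$.

Gap $i$ is covered at time $m$, so $v_m[i]\ne u_m[i]$ by Lemma 3. Since $u_m[i]$ is the set of all entries smaller than $g$, we get $\delta_m(i)=2$.

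Starting from $q_{m+1}=i$, we construct $q_m,\dots,q_{c+1}$ so that $\delta_t(q_{t+1})=2$ for all $c\le t\le m$. Let $t>c$ and $r=q_{t+1}$. If $r\notin\gamma_t$, take $q_t=r$. Otherwise choose $q_t=r\pm1$ attaining the maximum in (3) for $v_{t-1}$. Then
$$H_{u_t}(r)+2=H_{v_{t-1}}(q_t)-1\le H_{u_{t-1}}(q_t)+1\le H_{u_t}(r)+2.$$
Equality holds throughout. Hence $\delta_{t-1}(q_t)=2$. Also $H_{u_t}(q_t)=H_{u_{t-1}}(q_t)=H_{u_t}(r)+1$, which is exactly (R2).

At the last step we have $\delta_c(q_{c+1})=2$. This forces
$$q_{c+1}=p,\qquad u_c(p)<g<u_c(p+1).$$
So both choices $q_c=p\pm1$ satisfy (R2). In type A, extend each choice backwards to finish the proof.

**Step 2: condition (R3) in type C.** Before choosing $q_c$, we modify $q_{c+1},\dots,q_{m+1}$. Consider an excursion with $q_a=q_b=h$ and $q_t<h$ for $a<t<b$.

Call an entry *small* if its absolute value is less than $g$. The ghost can pass a small entry only rightwards, so the number of small entries to its left never decreases. At both ends of the excursion, this number is half the total, by symmetry. So the ghost passes no small entry during the excursion.

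For an entry $\xi$ that is not small, $\xi<g$ is equivalent to $-\xi>g$. Therefore replacing $q_t$ by $n-q_t$ throughout the excursion preserves (R1) and (R2).

Reflect all such excursions. Since the path ends at $i\ge h$, it now stays at or above $h$ once it gets there.

Choose $q_c=p\pm1$. Extend backwards, always choosing $h-1$ when (R2) applies with $r=h$. If $q_t>h$ for some $t\le c$, then $q_t,\dots,q_c$ all exceed $h$. In that case $q_{c+1}\ge h$, and so all later terms are at least $h$. Thus (R3) holds. ∎

**Proposition 7.** *There is an ordering $c_1,\dots,c_r$ of $N$ such that each set $N\setminus\{c_1,\dots,c_j\}$, for $0\le j\le r$, equals $K(q)$ for some route $q$.*

*Proof.* Routes are closed under pointwise minimum and maximum. Indeed, $q_{t+1}<q'_{t+1}$ implies $q_t\le q'_t$, since steps have size at most one and a letter contains no adjacent gaps. So each step of the minimum or maximum is a step of $q$ or of $q'$. A violation of (R3) by the minimum or maximum would also be a violation by $q$ or by $q'$.

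Hence the nonempty family $\mathcal L$ of sets $K(q)$ is closed under intersection and union. By Lemma 6, each $c\in N$ belongs to some member of $\mathcal L$ and is missing from another. So $\varnothing$ and $N$ belong to $\mathcal L$.

Let $c<d$ be elements of $N$. The two routes that Lemma 6 provides for $c$ give sets that agree at $d$ and differ at $c$. So some $L\in\mathcal L$ contains exactly one of $c$ and $d$.

Take a maximal chain in $\mathcal L$. Suppose that consecutive members $K\subset K'$ differ in two elements $c$ and $d$. With $L$ as above, $(K\cup L)\cap K'$ lies strictly between them, a contradiction. So the chain goes from $\varnothing$ to $N$ one element at a time. ∎

## 7. Proofs of the theorems

*Proof of Theorem 2.* Use Fact A and Lemma 4 to obtain $M$, with its sink $z$ from §4. Order $N$ by Proposition 7. By Proposition 5, each $M\setminus\{z,c_1,\dots,c_j\}$ is the matrix of a network, so it belongs to $\mathcal B$. ∎

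*Proof of Theorem 1.* Induction on the definition shows that the Louise class is closed under three operations: $B\mapsto-B$, $B\mapsto-B^{\mathsf T}$, and adding an isolated vertex. By Fact C, it therefore suffices to treat types A and C.

We induct on the size of $B\in\mathcal B$, for all ranks of the group at once. The empty matrix is Louise. For nonempty $B$, take $M,z,c_1,\dots,c_r$ from Theorem 2, and put
$$M_j=M\setminus\{c_1,\dots,c_j\},\qquad P_j=M_j\setminus\{z\}.$$
Each $P_j$ belongs to $\mathcal B$ and is smaller than $B$, so it is Louise.

We show by descending induction on $j$ that $M_j$ is Louise. The matrix $M_r$ is $P_r$ together with the isolated vertex $z$. For $j<r$, the arrow $c_{j+1}\to z$ of $M_j$ ends at a sink, so it lies on no bi-infinite directed path. The three required deletions are
$$M_j\setminus\{z\}=P_j,\qquad M_j\setminus\{c_{j+1}\}=M_{j+1},\qquad M_j\setminus\{z,c_{j+1}\}=P_{j+1}.$$
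All three are Louise, so $M_j$ is Louise. Hence $M=M_0$ is Louise, and so is $B$.

Finally, open Richardson varieties are braid varieties, and their cluster structures have full rank [GLS]. This gives the statement about the Lam–Speyer conjecture. ∎

## 8. An example

In type A, take
$$w=(3,1,4,2),\qquad \gamma=2\,3\,1\,2\,2\,3\,1,\qquad s=2.$$
The arc created at time $1$ is $(1,4)$. It is cut to $(1,3)$ at time $6$, and to $(2,3)$ at time $7$. The arc created at time $5$ is $(2,3)$. Thus $Z=\varnothing$, $N=\{1,5\}$ and $z=8$. Formula (1) gives the quiver
$$5\to1,\qquad 1\to8,\qquad 5\to8.$$

Its mutation class consists of this acyclic triangle and the oriented triangle with multiplicities $1,1,2$. Every vertex in the class has two neighbours. The proof in [MS] shows that a nonempty Postnikov quiver is mutation equivalent to a quiver having a vertex with at most one neighbour. So this exchange type does not come from a Postnikov diagram.

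For $g=5/2$, the route $q=(3,2,2,1,1,2,2,2)$ has $K(q)=\{1\}$. Proposition 5 produces the row $(3,1,4,g,2)$ and the word
$$2\,3\,4\,1\,2\,3\,3\,2\,4\,1\,2\,3.$$
Its only mutable time is the first. Of the two neighbours of the sink, exactly one has been frozen.
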